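\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\Hh}{\mathsf H}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nash inequalities beyond ultracontractivity]{\bfseries Nash Inequalities beyond Ultracontractivity:\\ Heat kernels, traces and eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strong a Nash-type inequality must be in order to force the existence of a heat kernel. If its rate satisfies $B(v)/(\log v\log\log v)\to\infty$, then the semigroup, symmetric or not, has a kernel, and on a finite measure space it is Hilbert--Schmidt, although it need not be ultracontractive. For regular rates this condition is also necessary. In the borderline case $\beta(\eps)=e^{c/\eps}$ of the logarithmic Sobolev inequalities of Davies and Simon, a symmetric semigroup on a finite measure space is of trace class for $t>c$, and this time is optimal. We also show that, among all symmetric generators with a given Nash inequality of logarithmic type, a product of two-point spaces minimizes every eigenvalue up to a constant factor. The applications concern compact groups, mixing times and subordinate semigroups.
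\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
This paper describes what a Nash-type inequality says about the heat kernel and the spectrum when it is too weak to give ultracontractivity.

We first recall the setting. Let $X$ be a standard Borel space with a $\sigma$-finite measure $m$; all functions are real-valued. Let $T_t=e^{-tA}$, $t\ge0$, be a strongly continuous semigroup on $L^2(X,m)$. We assume throughout that $T_t$ and its adjoint $T_t^*$ are sub-Markovian, so that both are positive contractions on every $L^p(X,m)$. We say that $T_t$ \emph{has a kernel} $p_t$ if $T_tu=\int p_t(\cdot,y)u(y)\,m(dy)$. A \emph{Nash-type inequality} is an inequality of the form
\begin{equation}\label{nash}
    \|u\|_2^2\,B\big(\|u\|_2^2\big)\le\langle Au,u\rangle,
    \quad u\in D(A),\; \|u\|_1=1,
\end{equation}
where the \emph{rate} $B:(0,\infty)\to[0,\infty)$ is non-decreasing. Nash's argument, in the general form given by Coulhon \cite{Cou}, shows that every $T_t$, $t>0$, has a bounded kernel if
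\begin{equation}\label{test}
    \int^\infty\frac{dv}{vB(v)}<\infty.
\end{equation}
When $m(X)<\infty$, this bounds the trace of $T_t$ and hence the eigenvalues of $A$.

Rates which violate \eqref{test} occur naturally. The rate $\log v$ corresponds to hypercontractivity, and the rates with $B(v)/\log v\to\infty$ correspond to supercontractivity. Such rates are also produced by subordination. Extending the work of Bendikov and Maheux \cite{BM}, Schilling and Wang \cite{SW} proved that \eqref{nash} passes from $A$ to $f(A)$ for every Bernstein function $f$, with $B$ replaced essentially by $f\circ B$; see also \cite{GM}. They obtain a kernel if $f\circ B$ satisfies \eqref{test}, and only $L^2$--$L^4$ bounds for the slower rates. Our first result shows that \eqref{test} is not the threshold for the existence of a kernel, and it identifies the true one.

\begin{theorem}\label{th1} \textup{\bfseries (existence of kernels)}
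Let $(T_t)_{t\ge0}$ be not necessarily symmetric. Suppose that \eqref{nash} holds and that
\begin{equation}\label{ell}
    \ell:=\liminf_{v\to\infty}\frac{B(v)}{\log v\,\log\log v}\in(0,\infty].
\end{equation}
Then $T_t$ has a kernel $p_t$ for every $t>100/\ell$. If $m(X)<\infty$, then $p_t\in L^r(m\otimes m)$ for these $t$ and all $r<\infty$; in particular, $T_t$ is a Hilbert--Schmidt operator.
\end{theorem}

\begin{remark}
(i) The theorem is optimal. If $B(v)/\log v$ is positive and non-decreasing for $v>1$ and $\ell<\infty$, then there is a symmetric semigroup which satisfies \eqref{nash} and is singular for $t<1/(8\ell)$, see Proposition \ref{p-product}. For such regular rates, therefore, \eqref{nash} forces a kernel at all times if, and only if, $\ell=\infty$. Moreover, $r=\infty$ cannot be reached for any rate which violates \eqref{test}, see Remark \ref{r-bd}.

\medskip\noindent
(ii) The earlier results known to us which go beyond bounded kernels use information besides \eqref{nash}. F.-Y.\ Wang \cite{W1,W2} derives discreteness of the spectrum and eigenvalue estimates from super-Poincar\'e inequalities under additional assumptions, such as the existence of a density or a curvature bound; see also E.\ Milman \cite{Mil}. The weighted Nash inequalities of \cite{BBGM} require a Lyapunov function together with \eqref{test} for the weighted rate. Miclo \cite{Mic} needs no density in his proof that an ergodic, symmetric and hyperbounded Markov operator has a spectral gap, and he also bounds a higher eigenvalue from below; see \cite{W3} for an extension. His method rests on higher order Cheeger inequalities and does not produce a kernel.
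\end{remark}

In the symmetric case we can find the critical time exactly. Let $\mathcal E$ be the Dirichlet form of $A$. Davies and Simon \cite{DS} studied the logarithmic Sobolev inequalities
\begin{equation}\label{lsi}
    \int u^2\log|u|\,dm\le\eps\,\mathcal E(u,u)+\beta(\eps),
    \quad \eps>0,\; u\in D(\mathcal E)\cap L^1\cap L^\infty,\; \|u\|_2=1,
\end{equation}
where we may assume that $\beta:(0,\infty)\to[1,\infty)$. These imply ultracontractivity if $\beta(\eps)=C\exp(c/\eps^\alpha)$ with $\alpha<1$. For $\alpha=1$ there is a counterexample, see \cite[p.\ 359]{DS} and the discussion in \cite{Mah}. The next theorem says what remains true at this borderline.

\begin{theorem}\label{th2} \textup{\bfseries (critical time)}
Let $(T_t)_{t\ge0}$ be symmetric. Suppose that \eqref{lsi} holds and that
$$
    t_*:=\limsup_{\eps\to0}\,\eps\log\beta(\eps)<\infty.
$$
Then $T_t$ has a kernel for $t>t_*/2$. If $m(X)<\infty$, this kernel is in $L^r(m\otimes m)$ for all $r<\infty$, and $T_t$ is of trace class for $t>t_*$. For every $t_*>0$ these assertions can fail at $t=t_*/2$ and $t=t_*$, respectively.
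\end{theorem}

Our third result also covers rates for which there is neither a kernel nor a trace. Let $\lambda_1(A)\le\lambda_2(A)\le\dots$ be the min-max values of a symmetric generator $A$, and set
\begin{equation}\label{Lambda}
    \Lambda_B(k):=\inf_{v\ge\sqrt k}\;\frac{B(v)}{\log v}
    \left(1+\frac{\log k}{\log\big(2+\log v/\log k\big)}\right),\quad k\ge2.
\end{equation}

\begin{theorem}\label{th3} \textup{\bfseries (eigenvalues)}
There is an absolute constant $c>0$ with the following property. If $m(X)=1$, $(T_t)_{t\ge0}$ is symmetric and \eqref{nash} holds, then
$$
    \lambda_k(A)\ge c\,\Lambda_B(k)\quad\text{for all\ \ }k\ge2.
$$
\end{theorem}

\begin{remark}
(i) Suppose that $B(v)/\log v$ is positive and non-decreasing, and that $B(v^2)\le KB(v)$. Then a single product of two-point spaces satisfies \eqref{nash} and attains the bound for all $k$, up to a factor depending only on $K$, see Proposition \ref{p-product}. For example, let $B(v)=\log v\,(\log(e+\log v))^\alpha$ for $v\ge1$. Then
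$$
    \Lambda_B(k)\asymp
    \begin{cases}
        (\log k)^\alpha, & \text{if\ \ } 0<\alpha\le1,\\
        \log k\,(\log\log k)^{\alpha-1}, & \text{if\ \ }\alpha>1,
    \end{cases}
    \qquad k\to\infty.
$$
Only the case $\alpha>1$ satisfies \eqref{test}. For rates of power type the classical bounds, see \cite{GY}, have the correct order and are better than Theorem \ref{th3}.

\medskip\noindent
(ii) The integral in \eqref{test} adds up the times which $\|T_tu\|_2$ needs to cross one scale after another. This can be the true behaviour for the worst starting point. We show that, on average over the starting point, all scales relax simultaneously. The proof estimates the mutual information between the two ends of a path. At each scale we extract a short summary of one end, and then we follow this summary in the \emph{opposite} direction of time. Two ingredients come from elsewhere. The entropic form of hypercontractivity is known from Carlen and Cordero-Erausquin \cite{CC} and Nair \cite{Nair}. Conditioning on an auxiliary variable until further conditioning gains little is the idea behind the pinning lemma \cite{Mon,RT} and Austin's decomposition of measures \cite{Aus}.
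\end{remark}

Section \ref{sec-prel} converts \eqref{nash} into $L^p$--$L^q$ bounds and proves two lemmas on mutual information. In Section \ref{sec-proof} we combine them into one estimate, Proposition \ref{p-key}, and deduce the three theorems from it. Section \ref{sec-appl} contains the extremal examples and the applications to finite chains, convolution semigroups and subordination.

\section{Preliminaries}\label{sec-prel}
The letters $C$ and $c$ denote positive constants which may change from line to line. For a rate $B$ and $\lambda>0$ put
$$
    \sigma(\lambda):=\sup\big\{\log v\::\: v>1,\; B(v)<\lambda\log v\big\},\qquad\sup\emptyset:=0.
$$
Part (i) of our first lemma is the usual decay estimate, cf.\ \cite{Cou,SW}. The other parts make the known passage to hyperboundedness quantitative.

\begin{lemma}\label{l-nash}
Assume \eqref{nash}, and let $\lambda>0$.
\begin{enumerate}[\upshape (i)]
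\item $\|T_tu\|_2^2\le\max\big\{v\|u\|_1^2,\;e^{-2tB(v)}\|u\|_2^2\big\}$ for all $u\in L^1\cap L^2$ and $t,v>0$.
\item If $q>2$, $q'=q/(q-1)$ and $t\ge q/(2\lambda)$, then $\|T_t\|_{q'\to2}\le C_q\,e^{\sigma(\lambda)/2}$.
\item If $t\ge32/\lambda$, then $\|T_t\|_{2\to16}$ and $\|T_t^*\|_{2\to16}$ are at most $Ce^{\sigma(\lambda)}$, where $C$ is absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replacing $u$ by $n\int_0^{1/n}T_su\,ds$ and letting $n\to\infty$, we may assume that $u\in D(A)$. The function $h(t)=\|T_tu\|_2^2$ is non-increasing. As long as $h(t)\ge v\|u\|_1^2\ge v\|T_tu\|_1^2$, the inequality \eqref{nash} gives $h'(t)\le-2B(v)h(t)$.

(ii) Let $\sigma=\sigma(\lambda)<\infty$ and $0<m(F)\le1$. For $v=2e^\sigma m(F)^{-1/q}$ we have $B(v)\ge\lambda\log v$, and so $e^{-2tB(v)}\le m(F)$. By (i),
$$
    \|T_t\I_F\|_2^2\le2e^\sigma m(F)^{2-1/q}.
$$
Let $\|u\|_{q'}=1$ and $F_i=\{|u|>2^i\}$. Then $m(F_i)\le2^{-iq'}$ and $|u|\le|u|\I_{\{|u|\le1\}}+\sum_{i\ge0}2^{i+1}\I_{F_i}$. Thus
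$$
    \|T_tu\|_2\le1+\sqrt2\,e^{\sigma/2}\sum_{i\ge0}2^{i+1}\,2^{-iq'(1-1/(2q))},
$$
and the series converges because $q'(1-1/(2q))>1$.

(iii) By (ii), $\|T_{t/4}\|_{16/15\to2}\le K:=Ce^{\sigma/2}$, where we take $C\ge1$. Duality gives the bound for $T_t^*$. Interpolation with the contraction on $L^\infty$ shows that $\|T_{t/4}\|_{r\to15r/8}\le K^{16/(15r)}$ for $r\ge2$. We use this four times, starting from $r=2$. The exponents of $K$ add up to less than $2$, and $2(15/8)^4>16$. Since $T_t$ is a contraction on $L^2$, H\"older's inequality yields $\|T_t\|_{2\to16}\le K^2$.
\end{proof}

If a random variable $U$ has law $\pi$ and $\omega$ is a finite measure, we write
$$
    H(U\,|\,\omega):=\int\log\frac{d\pi}{d\omega}\,d\pi .
$$
This is finite if $d\pi/d\omega$ is bounded, and it is non-negative if $\pi$ is carried by a set of $\omega$-measure at most $1$. It does not increase if we enlarge $\omega$, or if we apply the same map to $\pi$ and $\omega$. By $I(\,\cdot\,;\,\cdot\,)$ and $I(\,\cdot\,;\,\cdot\,|\,\cdot\,)$ we denote the mutual information and its conditional version. For the chain rule and the data processing inequality we refer to \cite{Gray}.

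A random variable is called \emph{finite} if it takes finitely many values; it may be defined on an extension of the probability space. We say that $W$ is \emph{drawn from} $(U,V)$ if it is obtained from $(U,V)$ by a Markov kernel, using randomness independent of all variables introduced before.

\begin{lemma}\label{l-entropy}
Let $m$ and $\omega$ be finite measures on $X$ and $X\times X$, let $q\ge2$, and suppose that
$$
    \iint f(x)g(y)\,\omega(dx,dy)\le e^b\,\|f\|_{q'}\|g\|_2\quad\text{for all\ \ }f,g\ge0.
$$
Assume that the laws of $(U,V)$, $U$ and $V$ have bounded densities with respect to $\omega$, $m$ and $m$. Then, for every finite $W$,
\begin{multline*}
    I(W;V)-\frac2q\,I(W;U)-2I(W;V\,|\,U)\\
    \le2b+2H(U,V\,|\,\omega)-\frac2{q'}\,H(U\,|\,m)-H(V\,|\,m).
\end{multline*}
\end{lemma}

\begin{proof}
Write the three densities as $\rho$, $f^{q'}$ and $g^2$. By Jensen's inequality,
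$$
    \frac1{q'}H(U\,|\,m)+\frac12H(V\,|\,m)-H(U,V\,|\,\omega)
    =\Ee\log\frac{f(U)g(V)}{\rho(U,V)}\le b.
$$
The same holds for the conditional laws given $W=w$. Averaging over $w$ increases the three entropies by $I(W;U)$, $I(W;V)$ and $I(W;U)+I(W;V\,|\,U)$, respectively. This is the assertion.
\end{proof}

The last lemma provides the summary $W$ mentioned in the introduction. It says that information about $U$ is contracted on the way to $V$, except for the part which is shared with $W$. It is essential that $W$ does not depend on $Z$.

\begin{lemma}\label{l-summary}
Let $0<\theta<1$, and suppose that
\begin{equation}\label{e-kappa}
    I(W;V)-\frac\theta2\,I(W;U)-2I(W;V\,|\,U)\le\kappa\quad\text{for every finite\ \ }W.
\end{equation}
Then for each $\eps>0$ one can draw a finite $W$ from $(U,V)$ such that $I(W;U,V)\le2\kappa/\theta$ and
\begin{equation}\label{e-summary}
    I(Z;V)\le\theta I(Z;U)+(1-\theta)I(Z;W)+3I(Z;V\,|\,U)+\eps
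\end{equation}
for every finite $Z$ which is conditionally independent of $W$ given $(U,V)$.
\end{lemma}

\begin{proof}
For finite $W$ set
$$
    \Phi(W):=I(W;V)-\theta I(W;U)-3I(W;V\,|\,U).
$$
This depends only on the conditional law of $W$ given $(U,V)$, and it vanishes for constant $W$. By \eqref{e-kappa}, $\Phi(W)\le\kappa-\frac\theta2I(W;U,V)$. Hence we can choose $W$ with $\Phi(W)\ge\max\{0,\sup\Phi-\eps\}$, and then $I(W;U,V)\le2\kappa/\theta$.

The pair $(W,Z)$ is finite, too. So $\Phi((W,Z))-\Phi(W)\le\eps$, which by the chain rule reads
$$
    I(Z;V\,|\,W)\le\theta I(Z;U\,|\,W)+3I(Z;V\,|\,U,W)+\eps.
$$
Now \eqref{e-summary} follows from the three relations
\begin{gather*}
    I(Z;V)\le I(Z;W)+I(Z;V\,|\,W),\\
    I(Z;U\,|\,W)=I(Z;U)-I(Z;W)+I(Z;W\,|\,U),\\
    I(Z;W\,|\,U)+I(Z;V\,|\,U,W)=I(Z;V,W\,|\,U)=I(Z;V\,|\,U).
\end{gather*}
Conditional independence is used only in the last equality.
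\end{proof}

\section{Proof of the main theorems}\label{sec-proof}
All three theorems rest on the following estimate.

\begin{proposition}\label{p-key}
Let $q\ge16$, $\gamma=1/(7q)$, $t>0$, $n\ge1$, and let $\varrho\in(0,1)$ be rational. Suppose that $b_0,\dots,b_{n-1}\ge0$ satisfy
$$
    \|T_{\varrho^jt}\|_{2\to q}\le e^{b_j}\quad\text{and}\quad\|T^*_{\varrho^jt}\|_{2\to q}\le e^{b_j},\qquad 0\le j<n.
$$
Let a set $E$ with $m(E)=1$ be partitioned into $M$ cells of positive measure, and put $b_n:=\log M$. Let $\Pi$ be the orthogonal projection onto the span of the indicator functions of the cells, and let $\bar p$ be the kernel of $\Pi T_t\Pi$. Then
\begin{equation}\label{e-key}
    \log\iint\bar p^{\,1+\gamma}\,dm\,dm\le C_{q,\varrho}\bigg[b_0+\sum_{j=1}^nb_j\Big(\frac8q\Big)^{\varrho^{1-j}}\bigg].
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a tilted path measure.} Choose $N$ such that $d_j:=\varrho^jN$ is an integer for $0\le j<n$. Take $E'\supset E$ of finite measure and set $P=\I_{E'}T_{t/N}\I_{E'}$. Then $P^d\le T_{dt/N}$ on non-negative functions, and $P^N\to T_t$ strongly as $E'\uparrow X$. So it suffices to prove \eqref{e-key} for the kernel of $\Pi P^N\Pi$, which we again call $\bar p$. From now on $m$ is restricted to $E'$, and we regard $P$ and $P^*$ as sub-Markov transition kernels on $E'$.

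For integers $0\le a\le c\le N$ let
\begin{align*}
    \omega_{[a,c]}&:=m(dx_a)P(x_a,dx_{a+1})\cdots P(x_{c-1},dx_c)\\
    &\phantom{:}=m(dx_c)P^*(x_c,dx_{c-1})\cdots P^*(x_{a+1},dx_a),
\end{align*}
and let $\omega_{ac}$ be its $(x_a,x_c)$-marginal. We may assume that $\zeta:=\iint\bar p^{\,1+\gamma}\,dm\,dm>0$. Since $\bar p$ is constant on products of cells and vanishes outside $E\times E$,
$$
    \zeta^{-1}\,\bar p(x_0,x_N)^\gamma\,\omega_{[0,N]}
$$
is a probability measure. Let $(\xi_0,\dots,\xi_N)$ have this law, and write
$$
    H_{[a,c]}=H(\xi_a,\dots,\xi_c\,|\,\omega_{[a,c]}),\quad
    H_{ac}=H(\xi_a,\xi_c\,|\,\omega_{ac}),\quad
    H_a=H(\xi_a\,|\,m),\quad
    \Hh=H_{[0,N]}.
$$
As $P$ and $P^*$ are sub-Markovian, the marginal of $\omega_{[a,c]}$ on a subinterval $[a_1,c_1]$ is at most $\omega_{[a_1,c_1]}$. Therefore all densities are bounded, all entropies are finite, $H_{[a,c]}$ increases with the interval, and
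\begin{equation}\label{e-mono}
    \max\{H_a,H_c\}\le H_{ac}\le H_{[a,c]}\le\Hh .
\end{equation}
Moreover $H_0\ge0$ and $H_N\ge0$, because $\xi_0,\xi_N\in E$.

The sequence $(\xi_a)$ is not a Markov chain, but $\Hh$ controls the defect. Let $a<c$. If we discard $\xi_{a+1},\dots,\xi_{c-1}$ and apply the chain rule, we get
\begin{equation}\label{e-chain}
\begin{aligned}
    H_{[0,c]}-H_{[0,a]}
    &\ge H\big(\xi_0,\dots,\xi_a,\xi_c\,\big|\,\omega_{[0,a]}\,P^{c-a}(x_a,dx_c)\big)-H_{[0,a]}\\
    &=I(\xi_0,\dots,\xi_a;\xi_c\,|\,\xi_a)+(H_{ac}-H_a).
\end{aligned}
\end{equation}
The same holds with time reversed. Put
$$
    \Delta(a,c):=\big(H_{[0,c]}-H_{[0,a]}\big)+\big(H_{[a,N]}-H_{[c,N]}\big),\quad a\le c.
$$
Then $\Delta$ is non-negative and additive over adjacent intervals, $\Delta(0,N)\le2\Hh$, and
\begin{equation}\label{e-defect}
    I(\xi_0,\dots,\xi_a;\xi_c\,|\,\xi_a)\le\Delta(a,c),\qquad
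    I(\xi_c,\dots,\xi_N;\xi_a\,|\,\xi_c)\le\Delta(a,c).
\end{equation}

We also need a lower bound for $H_a$. By \eqref{e-chain}, $H_{aN}-H_a\le\Hh$. Since $P^{N-a}$ is a contraction on $L^2$, Lemma \ref{l-entropy} with exponent $2$, $b=0$ and constant $W$ gives
\begin{equation}\label{e-lower}
    0\le2H_{aN}-H_a-H_N\le H_a+2\Hh .
\end{equation}
Set $\theta:=4/q$ and let $0\le j<n$. By Lemma \ref{l-entropy}, \eqref{e-mono} and \eqref{e-lower}, both $(U,V)=(\xi_a,\xi_{a+d_j})$ and $(U,V)=(\xi_{a+d_j},\xi_a)$ satisfy \eqref{e-kappa} with $\kappa=2b_j+8\Hh$. The first pair uses the bound for $T_{\varrho^jt}$, and the second the bound for $T^*_{\varrho^jt}$. For either pair, Lemma \ref{l-summary} thus supplies a variable $W$ with $I(W;U,V)\le S_j$, where
$$
    S_j:=q\,b_j+4q\Hh,\qquad 0\le j\le n.
$$

\medskip\noindent
\emph{Step 2: alternating the direction of time.} Define functions $F_0,\dots,F_n$ on the non-negative integers by $F_0\equiv S_0$ and
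\begin{equation}\label{e-F}
    F_{j+1}(d)=
    \begin{cases}
        S_{j+1}, & \text{if\ \ } d<d_j,\\
        \theta F_{j+1}(d-d_j)+(1-\theta)F_j(d-d_j), & \text{if\ \ } d\ge d_j.
    \end{cases}
\end{equation}
We claim that the following statements hold for $0\le j\le n$, all $0\le a'\le a\le c\le c'\le N$ and all finite $Z$.
\begin{itemize}
\item[$(\mathrm L_j)$] If $Z$ is drawn from $(\xi_{a'},\xi_a)$ and $I(Z;\xi_{a'},\xi_a)\le S_j$, then
$$ I(Z;\xi_c)\le F_j(c-a)+\Delta(a',a)+4\Delta(a,c). $$
\item[$(\mathrm R_j)$] If $Z$ is drawn from $(\xi_c,\xi_{c'})$ and $I(Z;\xi_c,\xi_{c'})\le S_j$, then
$$ I(Z;\xi_a)\le F_j(c-a)+\Delta(c,c')+4\Delta(a,c). $$
\end{itemize}
For $j=0$ both follow from data processing. We show that $(\mathrm R_j)$ implies $(\mathrm L_{j+1})$. The implication from $(\mathrm L_j)$ to $(\mathrm R_{j+1})$ is the same argument with time reversed.

Fix $a'$, $a$ and $Z$ as in $(\mathrm L_{j+1})$, and use induction on $c$. If $c-a<d_j$, data processing suffices. Otherwise put $i=c-d_j\ge a$, and draw $W$ from $(U,V)=(\xi_i,\xi_c)$ according to Lemma \ref{l-summary}. We bound the three terms on the right of \eqref{e-summary}. By the induction hypothesis,
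$$
    I(Z;\xi_i)\le F_{j+1}(i-a)+\Delta(a',a)+4\Delta(a,i).
$$
Since $Z$ is drawn from $(\xi_{a'},\xi_a)$ and $W$ is drawn from variables with indices at least $a$, data processing, $(\mathrm R_j)$ and \eqref{e-defect} give
\begin{align*}
    I(Z;W)
    &\le I(W;\xi_a)+I(W;\xi_{a'}\,|\,\xi_a)\\
    &\le F_j(i-a)+\Delta(i,c)+4\Delta(a,i)+\Delta(a',a).
\end{align*}
Finally, $I(Z;\xi_c\,|\,\xi_i)\le\Delta(i,c)$ by \eqref{e-defect}. Inserting these bounds into \eqref{e-summary}, we find
$$
    I(Z;\xi_c)\le F_{j+1}(c-a)+\Delta(a',a)+4\Delta(a,i)+4\Delta(i,c)+\eps.
$$
As $\eps$ is arbitrary and $\Delta$ is additive, the claim follows.

\medskip\noindent
\emph{Step 3: solving the recursion.} Let $G_0,\dots,G_{n-1}$ be independent, with $\Pp(G_j=l)=(1-\theta)\theta^{l-1}$ for $l\ge1$. A particle starts at level $n$. It stays at level $j+1$ for the time $d_jG_j$ and then drops to level $j$; level $0$ is absorbing. If $J$ is its level at time $N$, then \eqref{e-F} says that
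$$
    F_n(N)=\Ee S_J=q\,\Ee b_J+4q\Hh .
$$
For $z:=q/8=1/(2\theta)$ we have $\Ee z^{G_i}\le2z\le q$. By Jensen's inequality, $\Ee z^{\varrho^{i-j}G_i}\le q^{\varrho^{i-j}}$ for $i\ge j$. Markov's inequality now yields
\begin{equation}\label{e-tail}
    \Pp(J\ge j+1)=\Pp\bigg(\sum_{i=j}^{n-1}\varrho^{i-j}G_i>\varrho^{-j}\bigg)
    \le q^{1/(1-\varrho)}\Big(\frac8q\Big)^{\varrho^{-j}}.
\end{equation}

\medskip\noindent
\emph{Step 4: conclusion.} Let $Z$ and $Z'$ be the cells containing $\xi_0$ and $\xi_N$. Since $I(Z;\xi_0)\le\log M\le S_n$, the statement $(\mathrm L_n)$ with $a'=a=0$ shows that
$$
    I(Z;Z')\le I(Z;\xi_N)\le q\,\Ee b_J+(4q+8)\Hh .
$$
Put $Y=\Ee\log\bar p(\xi_0,\xi_N)$, so that $\Hh=\gamma Y-\log\zeta$. The law of $(Z,Z')$ has density $\zeta^{-1}\bar p^{\,1+\gamma}$ with respect to $m\otimes m$, viewed as a measure on pairs of cells. Hence
$$
    Y+\Hh=H(Z,Z'\,|\,m\otimes m)=I(Z;Z')+H(Z\,|\,m)+H(Z'\,|\,m)\le q\,\Ee b_J+(4q+10)\Hh .
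$$
As $\Hh\ge0$ and $4q+9\le1/\gamma$, we get $Y\le q\,\Ee b_J+Y-\gamma^{-1}\log\zeta$. Thus $\log\zeta\le\frac17\,\Ee b_J$, and \eqref{e-key} follows from \eqref{e-tail}.
\end{proof}

We will use the following consequence of Minkowski's integral inequality, cf.\ \cite[Section 5.3]{Mil}. If an operator $K$ has a kernel $g\in L^{r_0}(m\otimes m)$ and $r\ge r_0$, then $T_sKT_s$ has the kernel $(T_s\otimes T_s^*)g$, and
\begin{equation}\label{e-tensor}
    \|(T_s\otimes T_s^*)g\|_r\le\|T_s\|_{r_0\to r}\,\|T_s^*\|_{r_0\to r}\,\|g\|_{r_0}.
\end{equation}

\begin{corollary}\label{c-kernel}
Let $q\ge16$, and let $\varrho\in(0,1)$ be rational. Suppose that
$$
    b(s):=\log\max\big\{1,\|T_s\|_{2\to q},\|T_s^*\|_{2\to q}\big\}
$$
is finite for all $s>0$, and that
\begin{equation}\label{e-series}
    \sum_{j=1}^\infty b(\varrho^jt)\Big(\frac8q\Big)^{\varrho^{1-j}}<\infty\quad\text{for all\ \ }t>t_0.
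\end{equation}
Then $T_t$ has a kernel for all $t>t_0$. If $m(X)<\infty$, this kernel is in $L^r(m\otimes m)$ for every $r<\infty$.
\end{corollary}

\begin{proof}
Let $t>t_0$ and $0<m(E)<\infty$. Dividing $m$ by $m(E)$ changes $b$ by a bounded amount, so we may assume that $m(E)=1$. Fix a partition of $E$ and let $n\to\infty$ in \eqref{e-key}. The term containing $\log M$ disappears, and we obtain a bound for $\|\bar p\|_{1+\gamma}$ which does not depend on the partition. Along a refining sequence of partitions which generates the Borel sets of $E$, the kernels $\bar p$ form a martingale on $E\times E$ which is bounded in $L^{1+\gamma}$. Its limit is a density of $m(dx)T_t(x,dy)$ on $E\times E$. Since $m$ is $\sigma$-finite, $T_t$ has a kernel $p_t$.

If $m(X)<\infty$, we take $E=X$ and get $p_t\in L^{1+\gamma}(m\otimes m)$. Interpolating the $L^2$--$L^q$ bounds with the contractions on $L^1$ and $L^\infty$, and using the semigroup property, we see that $T_s$ and $T_s^*$ map $L^{1+\gamma}$ boundedly into $L^r$ for all $s>0$ and $r<\infty$. By \eqref{e-tensor}, $p_{t+2s}\in L^r(m\otimes m)$. Since $t>t_0$ and $s>0$ are arbitrary, we are done.
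\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th1}]
Let $t>100/\ell$ and choose $\ell'<\ell$ with $t\ell'>100$. By \eqref{ell}, $\sigma(\lambda)\le C+e^{\lambda/\ell'}$ for all $\lambda>0$, where $C$ depends on $B$ and $\ell'$. Take $q=16$ and $\varrho=1/2$. Lemma \ref{l-nash} (iii) gives
$$
    b(2^{-j}t)\le C+\sigma(2^{j+5}/t)\le C+\exp\big(0.32\cdot2^j\big).
$$
The weights in \eqref{e-series} are $2^{-2^{j-1}}\le\exp(-0.34\cdot2^j)$. So the series converges, and Corollary \ref{c-kernel} applies with $t_0=100/\ell$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th2}]
Gross's theorem for symmetric sub-Markovian semigroups, see \cite{Gro}, \cite[Section 2.2]{Dav} and \cite[Theorem 5.2.3]{BGL}, states that \eqref{lsi} implies
$$
    \|T_s\|_{2\to q}\le\exp\Big(2\beta(\eps)\Big(\frac12-\frac1q\Big)\Big)\le e^{\beta(\eps)}
    \quad\text{if\ \ }q=1+e^{2s/\eps}.
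$$
Let $t_0>t_*/2$. Choose $t_1>t_*$ and a rational $\varrho<1$ with $t_1<2\varrho t_0$. Then choose $q\ge16$ so large that $\delta:=8q^{t_1/(2\varrho t_0)-1}<1$. The function $b$ is finite, and for small $s$,
$$
    b(s)\le\beta\Big(\frac{2s}{\log(q-1)}\Big)\le q^{t_1/(2s)}.
$$
For $t>t_0$ and large $j$, the $j$th term of \eqref{e-series} is therefore at most $\delta^{\varrho^{1-j}}$. Corollary \ref{c-kernel} gives the assertions on the kernel. If $m(X)<\infty$ and $t>t_*$, then $T_t$ is the square of the Hilbert--Schmidt operator $T_{t/2}$, hence of trace class. The failure at the critical times is Proposition \ref{p-product} (iii) below.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th3}]
In this proof all constants are absolute. We may assume that $\Lambda:=\Lambda_B(k)>0$. Put $L=\log k$ and $t=2^9L/\Lambda$. Let $n$ be the least integer with $2^{n-1}\ge2\log_2k$; then $2^{n-1}\le6L$.

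We begin with the norms in Proposition \ref{p-key}, for $q=16$ and $\varrho=1/2$. For $0\le j<n$ set
$$
    \mu_j:=2^{j+5}/t=2^{j-4}\Lambda/L\le\Lambda/2.
$$
If $v\ge\sqrt k$ and $B(v)<\mu_j\log v$, then \eqref{Lambda} shows that
$$
    \log\Big(2+\frac{\log v}L\Big)\le\frac{2\mu_jL}\Lambda=2^{j-3}.
$$
Therefore $\sigma(\mu_j)\le L\exp(2^{j-3})$, and by Lemma \ref{l-nash} (iii) we can take
\begin{equation}\label{e-bj}
    b_j=CL\exp(2^{j-3}),\qquad 0\le j<n.
\end{equation}

Suppose now that $\lambda_k(A)<\lambda:=c\Lambda$, where $c\le2^{-9}$ will be chosen at the end; thus $e^{\lambda t}\le k$. The range of the spectral projection $\I_{[0,\lambda]}(A)$ contains orthonormal functions $\varphi_1,\dots,\varphi_k$. Call their span $\mathcal V$. Writing $\varphi_i=T_t(e^{tA}\varphi_i)$, we see that $\|\varphi_i\|_4\le\|\varphi_i\|_{16}\le ke^{b_0}\le k^C$.

Let $\eta=1/(100k^2)$. Truncate $\varphi_i$ at the levels $\pm2\|\varphi_i\|_4^2/\eta$ and round the result to multiples of $\eta/2$. This gives a function with at most $k^C$ values whose $L^2$-distance from $\varphi_i$ is at most $\eta$. The joint level sets of these $k$ functions partition $X$, up to a null set, into $M$ cells with $\log M\le Ck\log k$. The corresponding projection satisfies
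\begin{equation}\label{e-approx}
    \|w-\Pi w\|_2\le\frac{\|w\|_2}{100k},\qquad w\in\mathcal V.
\end{equation}

We have $2^{-2^{n-1}}\log M\le C$ and $\sum_j\exp(2^{j-3})\,2^{-2^{j-1}}<\infty$. So Proposition \ref{p-key} and \eqref{e-bj} yield $\|\bar p\|_{113/112}\le k^C$. Lemma \ref{l-nash} (ii), with $q=113$ and with $\mu_0$ in place of $\lambda$, gives $\|T_{2t}\|_{113/112\to2}\le k^C$. By \eqref{e-tensor}, the operator $K_0=T_{2t}\Pi T_t\Pi T_{2t}$ has a kernel $g\ge0$ with $\|g\|_2^2\le k^C$. As $K_0$ is a contraction on $L^1$, we also have $\|g(\cdot,y)\|_1\le1$ for almost all $y$. Apply Lemma \ref{l-nash} (i) with $v=\sqrt k$ to $g(\cdot,y)$ and integrate over $y$:
$$
    \|T_\tau K_0\|_{\HS}^2\le\sqrt k+e^{-2\tau B(\sqrt k)}\,k^C,\qquad\tau>0.
$$
Taking $v=\sqrt k$ in \eqref{Lambda} shows that $B(\sqrt k)\ge\Lambda/6$. Hence there is an absolute constant $C_0$, independent of $c$, such that for $s=C_0t$ the non-negative self-adjoint operator $K=T_s\Pi T_t\Pi T_s$ satisfies
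\begin{equation}\label{e-HSupper}
    \|K\|_{\HS}^2\le\sqrt k+0.1.
\end{equation}

On the other hand, let $u=e^{sA}w$ with $w\in\mathcal V$. By \eqref{e-approx},
$$
    \langle Ku,u\rangle^{1/2}=\|T_{t/2}\Pi w\|_2
    \ge\Big(e^{-\lambda t/2}-\frac1{100k}\Big)\|w\|_2
    \ge0.99\,e^{-\lambda(s+t/2)}\|u\|_2.
$$
These $u$ form a space of dimension $k$, and so $\|K\|_{\HS}^2\ge0.96\,k\,e^{-2\lambda(2s+t)}$. Choose $c$ so small that $2\lambda(2s+t)=2^{10}(2C_0+1)cL\le L/10$. Then \eqref{e-HSupper} gives $0.96\,k^{0.9}\le\sqrt k+0.1$, which is false for every $k\ge2$.
\end{proof}

\section{Applications}\label{sec-appl}
We first show that the theorems cannot be improved, and then we apply them to three classes of semigroups.

\subsection{Optimality: products of two-point spaces}
Infinite products are a classical source of examples in this subject, see \cite{Ben,Mah}. Let $m$ be the uniform probability measure on $\{-1,1\}^{\mathbb N}$, and let $0<a_1\le a_2\le\dots$ be given. The \emph{product generator} with weights $(a_j)$ flips the coordinates independently, the $j$th one at rate $a_j/2$. Its eigenvalues are the sums $\sum_{j\in S}a_j$ over the finite sets $S\subset\mathbb N$.

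\begin{proposition}\label{p-product}
Let $B$ be a rate such that $B(v)/\log v$ is positive and non-decreasing on $(1,\infty)$. Then the product generator $A_B$ with weights $a_j=4B(4^j)/\log4^j$ satisfies \eqref{nash}. Moreover:
\begin{enumerate}[\upshape (i)]
\item Let $\ell\in[0,\infty)$ be the limit inferior in \eqref{ell}, and let $t>0$ satisfy $8\ell t<1$. Then all the measures $m(dx)\,e^{-sA_B}(x,dy)$, $0\le s\le t$, are carried by one $m\otimes m$-null set.
\item $\lambda_k(A_B)\le C\Lambda_B(k^8)$ for $k\ge2$. If $B(v^2)\le KB(v)$ for $v\ge\sqrt2$, then every generator $A$ as in Theorem \ref{th3} satisfies
$$
    \lambda_k(A)\ge cK^{-3}\,\lambda_k(A_B)\quad\text{for all\ \ }k\ge1.
$$
Here $C$ and $c$ are absolute.
\item For $t_*>0$, the product generator with weights $a_j=\log(j+1)/t_*$ satisfies \eqref{lsi} with $\beta(\eps)=e^{t_*/\eps}$. Its semigroup has no kernel for $t\le t_*/2$, and it is not of trace class for $t\le t_*$.
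\end{enumerate}
\end{proposition}

\begin{proof}
We start with two facts which hold for arbitrary weights. Write $\Ent(u^2)=\int u^2\log(u^2/\|u\|_2^2)\,dm$. On a two-point space, $\Ent(u^2)$ is at most $\log2\,\|u\|_2^2$, and by \cite{Gro} it is at most twice the variance of $u$. Use the first bound for the first $j$ coordinates and the second for all others. The subadditivity of entropy gives
\begin{equation}\label{e-prodlsi}
    \Ent(u^2)\le j\log2\,\|u\|_2^2+\frac2{a_{j+1}}\,\mathcal E(u,u),\qquad j\ge0.
\end{equation}

The second fact is a form of Kakutani's criterion. Put $r_j=e^{-a_jt}$ and suppose that $\sum r_j^2=\infty$. The products $x_jy_j$ are independent both under $m\otimes m$ and under $m(dx)T_s(x,dy)$, with means $0$ and $e^{-a_js}$, respectively. By Kolmogorov's strong law, the set
\begin{equation}\label{e-null}
    \bigg\{(x,y)\::\:\liminf_{n\to\infty}\frac{\sum_{j\le n}r_jx_jy_j}{\sum_{j\le n}r_j^2}\ge1\bigg\}
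\end{equation}
is $m\otimes m$-null, and it carries $m(dx)T_s(x,dy)$ for every $s\le t$.

Now consider $A_B$. Let $\|u\|_1=1$ and $v=\|u\|_2^2\ge1$. By Jensen's inequality, $\Ent(u^2)\ge v\log v$. Taking $j=\lfloor\log_4v\rfloor$ in \eqref{e-prodlsi}, we get $\mathcal E(u,u)\ge\frac14a_{j+1}v\log v\ge vB(v)$. This is \eqref{nash}.

(i) We have $\liminf_j a_j/\log j\le4\ell$. Hence $\sum_{i\le j}e^{-2a_it}\ge je^{-2a_jt}$ is unbounded, and we can use the set \eqref{e-null}.

(ii) Let $v\ge k^4$, $n=\lfloor\log_4v\rfloor$ and $x=n/\log k$. Then $2^n\ge k$ and $x\ge\log v/\log k^8$. Put $d=n$ if $x\le e^4$, and $d=\lceil2\log k/\log x\rceil$ otherwise. In the second case $n/d\ge x/2\ge\sqrt x$, so that $\binom nd\ge x^{d/2}\ge k$. In both cases $\{1,\dots,n\}$ has at least $k$ subsets with at most $d$ elements. Therefore
$$
    \lambda_k(A_B)\le d\,a_n\le C\,\frac{B(v)}{\log v}\Big(1+\frac{\log k}{\log(2+x)}\Big),
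$$
and the infimum over $v$ gives the first claim. Under the doubling condition, replacing $(k,v)$ by $(k^8,v^8)$ in \eqref{Lambda} shows that $\Lambda_B(k^8)\le K^3\Lambda_B(k)$. The second claim follows from Theorem \ref{th3} and $\lambda_1(A_B)=0$.

(iii) Use \eqref{e-prodlsi} with $j=\#\{i:a_i<1/\eps\}\le e^{t_*/\eps}$. For $t\le t_*/2$ we have $\sum e^{-2a_jt}=\infty$, so the set \eqref{e-null} excludes a kernel. For $t\le t_*$ the trace is at least $\sum e^{-a_jt}=\infty$.
\end{proof}

\subsection{Mixing times of finite chains}
For a symmetric semigroup let $\lambda(F)$ be the infimum of $\mathcal E(u,u)/\|u\|_2^2$ over all $u\neq0$ which vanish outside $F$. We recall the standard passage from these numbers to \eqref{nash}, cf.\ \cite{GMT}. If $\|u\|_1=1$ and $v=\|u\|_2^2$, then $w=(|u|-v/4)^+$ vanishes outside a set of measure at most $4/v$, and $\|w\|_2^2\ge v/2$. As $\mathcal E(w,w)\le\mathcal E(u,u)$, we get
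\begin{equation}\label{e-FK}
    \mathcal E(u,u)\ge\frac v2\,\inf\big\{\lambda(F)\::\:0<m(F)\le4/v\big\}.
\end{equation}

\begin{proposition}\label{p-mixing}
Let $(T_t)_{t\ge0}$ be an irreducible reversible Markov chain on a finite set with at least two points, and let $m$ be its stationary distribution. Put
$$
    \Theta:=\max_{0<m(F)\le1/2}\frac{s_F\log(2+s_F)}{\lambda(F)},\qquad s_F:=\log\frac1{m(F)}.
$$
Then $\lambda_k(A)\ge c\log k/\Theta$ for all $k$, and $\operatorname{tr}T_t\le5/4$ for $t\ge C\Theta$, with absolute constants $c$ and $C$. If the chain is vertex-transitive, then $\max_{x,y}|p_t(x,y)-1|\le1/4$ for $t\ge C\Theta$.
\end{proposition}

\begin{proof}
By \eqref{e-FK}, the inequality \eqref{nash} holds with $B(v)=0$ for $v<8$ and
$$
    B(v)=\frac1{2\Theta}\,\log\frac v4\;\log\Big(2+\log\frac v4\Big),\qquad v\ge8.
$$
For $k\ge64$ this gives $\Lambda_B(k)\ge\log k/(6\Theta)$, and Theorem \ref{th3} applies. For $2\le k<64$ we use $\lambda_k(A)\ge\lambda_2(A)\ge\min_{m(F)\le1/2}\lambda(F)\ge c/\Theta$; the middle inequality follows by testing with the positive or the negative part of a second eigenfunction. Summing $e^{-t\lambda_k(A)}$ bounds the trace. In the transitive case, $|p_t(x,y)-1|\le p_t(x,x)-1=\operatorname{tr}T_t-1$.
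\end{proof}

Let $m_*=\min_xm(\{x\})$. From the same information, namely the value of $\Theta$, the spectral profile integral of \cite{GMT} gives a bound of order $\Theta\log\log\log(1/m_*)$. The bound from the logarithmic Sobolev constant \cite{DSC} has $\log\log(1/m_*)$ where we have $\log(2+s_F)$. Both of these hold without transitivity, but they depend on the size of the state space, and Proposition \ref{p-mixing} does not.

\subsection{Ultracontractivity of convolution semigroups}
On a compact group all starting points are alike, and our averaged estimates become uniform ones. In this way we obtain ultracontractivity for rates which violate \eqref{test}.

\begin{proposition}\label{p-group}
Let $X$ be a compact metrizable group with normalized Haar measure $m$, and let $T_tu(x)=\int u(xy)\,\nu_t(dy)$ for a convolution semigroup of probability measures $(\nu_t)_{t\ge0}$.
\begin{enumerate}[\upshape (i)]
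\item Under the assumptions of Theorem \ref{th1}, $\nu_t$ has a continuous density for $t>200/\ell$. In particular, $(T_t)_{t\ge0}$ is ultracontractive if $\ell=\infty$.
\item Under the assumptions of Theorem \ref{th2}, $\nu_t$ has a continuous density for $t>t_*$, and this time is optimal.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $(x,y)\mapsto(x,x^{-1}y)$ preserves $m\otimes m$ and sends $m(dx)T_{t/2}(x,dy)$ to $m\otimes\nu_{t/2}$. By Theorem \ref{th1} or \ref{th2}, $\nu_{t/2}$ therefore has a density in $L^2$. The convolution of two $L^2$-functions is continuous. For optimality use Proposition \ref{p-product} (iii): a bounded density at time $t_*$ would make $T_{t_*/2}$ a Hilbert--Schmidt operator.
\end{proof}

\begin{remark}\label{r-bd}
Homogeneity is needed here. Let $B$ be an unbounded rate which violates \eqref{test}. On $X=\{1,2,\dots\}$ take $m(\{n\})=2^{-n}$ and the form
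$$
    \mathcal E(u,u)=\sum_{n\ge1}2^{-n}c_n\big(u(n+1)-u(n)\big)^2,\qquad c_n=12\big(1+B(2^{n+3})\big),
$$
on its maximal domain. If $u$ vanishes on $\{1,\dots,n\}$, comparison of $u$ with its shift gives $\|u\|_2\le2^{-1/2}\|u\|_2+(\mathcal E(u,u)/(2c_n))^{1/2}$. Hence $\lambda(F)\ge c_n/6$ whenever $m(F)<2^{-n}$. By \eqref{e-FK}, the inequality \eqref{nash} holds with the rate $B\,\I_{(8,\infty)}$. The function $h(n)=\sum_{i<n}1/c_i$ is unbounded, belongs to $D(A)$ and satisfies $Ah\le1$. Thus $T_th\ge h-t$ is unbounded, and no $T_t$ has a bounded kernel.
\end{remark}

\subsection{Kernels of subordinate semigroups}
Let $f$ be an unbounded Bernstein function with $f(0+)=0$, and let $(\mu_t)_{t\ge0}$ be the probability measures on $[0,\infty)$ with Laplace transforms $e^{-tf}$. The subordinate semigroup $T_t^f=\int T_s\,\mu_t(ds)$ has the generator $f(A)$. Let $(T_t)_{t\ge0}$ be symmetric. By \cite[Theorem 1]{SW}, if $A$ satisfies \eqref{nash}, then $f(A)$ satisfies \eqref{nash} with the rate
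\begin{equation}\label{e-SW}
    v\mapsto\tfrac12\,f\big(B(v/2)\big).
\end{equation}
(The rate is assumed to be strictly positive in \cite{SW}. In general, apply the result to $A+\eps$ and $B+\eps$ and let $\eps\to0$.)

As in \cite{SW}, we call $(T_t^f)_{t\ge0}$ \emph{hypercontractive} if $\|T_t^f\|_{2\to4}<\infty$ for some $t>0$. Hypercontractivity alone does not imply that a semigroup has a kernel. We can now say exactly for which subordinators it does.

\begin{proposition}\label{p-sub}
The following assertions are equivalent.
\begin{enumerate}[\upshape (a)]
\item $f(\lambda)=o(\lambda/\log\lambda)$ as $\lambda\to\infty$.
\item Whenever $(T_t)_{t\ge0}$ is a symmetric sub-Markovian semigroup and $(T_t^f)_{t\ge0}$ is hypercontractive, $T_t^f$ has a kernel for every $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (a), and let $\|T_{t_0}^f\|_{2\to4}<\infty$. Take $u\in D(A)$ with $\|u\|_1=1$ and put $v=\|u\|_2^2$. The function $e^{-2t_0f}$ is convex. So Jensen's inequality for the spectral measure of $u$, duality and H\"older's inequality give
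$$
    v\exp\Big(-2t_0f\big(\langle Au,u\rangle/v\big)\Big)\le\|T_{t_0}^fu\|_2^2\le C\|u\|_{4/3}^2\le C\sqrt v.
$$
Thus $A$ satisfies \eqref{nash} with $B(v)=f^{-1}\big((c\log v-C)^+\big)$ for some $c,C>0$. By (a), $f^{-1}(s)/(s\log s)\to\infty$ as $s\to\infty$, and so $\ell=\infty$. By Theorem \ref{th1}, $m(dx)T_s(x,dy)$ is absolutely continuous for every $s>0$. Since $f$ is unbounded, $\mu_t(\{0\})=0$, and the mixture $m(dx)T_t^f(x,dy)$ is absolutely continuous as well.

Now assume that (a) fails, and set $B(v)=f^{-1}((\log v)^+)$. As $f^{-1}$ is convex and vanishes at $0$, the quotient $B(v)/\log v$ is positive and non-decreasing on $(1,\infty)$. There are $\lambda_i\to\infty$ with $s_i:=f(\lambda_i)\ge c\lambda_i/\log\lambda_i$. Then $f^{-1}(s_i)\le Cs_i\log s_i$ for large $i$, so that $\ell<\infty$. Let $T_t=e^{-tA_B}$ be as in Proposition \ref{p-product}. By \eqref{e-SW}, $f(A_B)$ satisfies \eqref{nash} with the rate $\frac12(\log(v/2))^+$. For this rate $\sigma(1/4)<\infty$, so $(T_t^f)_{t\ge0}$ is hypercontractive by Lemma \ref{l-nash} (iii). By Proposition \ref{p-product} (i), there is an $s_0>0$ such that one null set carries $m(dx)T_s(x,dy)$ for all $s\le s_0$. Since $\mu_t([0,s_0])>0$ for small $t$, the operator $T_t^f$ has no kernel for these $t$.
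\end{proof}

\end{document}
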